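\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fm}{\mathfrak{m}}

\title{On Gr\"obner bases for Seshadri stratifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chiriv\`i, Fang and Littelmann lift Gr\"obner bases from the semi-toric degeneration of a projective variety to the variety itself, when the underlying Seshadri stratification is normal and of finite type. We remove both hypotheses: every Seshadri stratification yields finitely many straightening relations with quadratic initial terms. For normal stratifications with one-dimensional leaves we find the optimal degree bound for the lifted basis. Criteria for the Koszul, Cohen-Macaulay and Gorenstein properties follow. We also show that the leaves, which were believed to be always one-dimensional, need not be so.
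\end{abstract}

\maketitle

\section{Introduction}

Let $X\subseteq\PP(V)$ be a projective variety of dimension $r\geq1$ with homogeneous coordinate ring $R$. A Seshadri stratification \cite{CFL1} of $X$ is a system of subvarieties $X_p$ and homogeneous functions $f_p$, indexed by a finite poset $A$. It defines a quasi-valuation $\V$ on $R$ with image $\Gamma\subseteq\Q^A$. The associated graded algebra $\mathrm{gr}_\V R$ describes a union of toric varieties, one for each maximal chain in $A$.

The main theorem of Chiriv\`i, Fang and Littelmann in \cite[Theorem 3.2]{CFL2} says that subduction turns the reduced Gr\"obner basis of the ideal of $\mathrm{gr}_\V R$ into that of the ideal of $R$. The stratification is assumed to be normal and of finite type. The second assumption already fails for very simple stratifications of toric surfaces, see Section \ref{Sec:Ex}.

We first prove the lifting theorem for \emph{every} Seshadri stratification (Theorem \ref{Thm:Lift}). Finitely many generators can always be chosen so that all initial terms are products of two variables (Theorem \ref{Thm:Quad}). The reverse lexicographic order of \cite{CFL2} is replaced by an order which takes $\V$ into account. A change is unavoidable: there is a normal stratification of $\PP^1\times\PP^1$ for which the two initial ideals differ, for every finite set of generators and every reverse lexicographic order (Proposition \ref{Prop:Revlex}).

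In this generality one point of the foundations needs a correction. According to \cite[Lemma 10.2]{CFL1}, the leaves of $\V$ are one-dimensional. Example \ref{Ex:Pinch} shows that this can fail, and with it the subduction algorithm and the Koszul theorem of \cite{CFL2} as stated there. We call a stratification \emph{multiplicity free} if its leaves are one-dimensional. We show that this holds whenever the strata are normal varieties, as they are for Schubert varieties. The finite generation of $\mathrm{gr}_\V R$ is proved without this property.

For normal multiplicity free stratifications, of finite type or not, we obtain much more. Let $D$ be the largest value of $\sum_{p\in\fC}\deg f_p$ on a maximal chain $\fC$. In the minimal generators of $\mathrm{gr}_\V R$ there is a lifted Gr\"obner basis of degree at most
\[
\max\{D,\,2D-4\},
\]
and this is optimal for every $D\geq2$ (Theorem \ref{Thm:Bound}). With more generators the initial ideal becomes square-free and quadratic (Theorem \ref{Thm:Sqfree}). This determines the Hilbert functions of the local cohomology of $R$. We deduce necessary and sufficient conditions for $R$ to be Cohen-Macaulay, normal or Gorenstein, and we show that $X$ is defined in $\PP(V)$ by equations of degree at most $r+1$ (Corollary \ref{Cor:CM}). The corresponding results in \cite{CFL1,CFL2} are sufficient conditions, apart from a Gorenstein criterion for linear posets of LS-type.

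There are two further applications. If the strata are normal, a normal stratification is automatically balanced, and one lifted basis serves all unions of strata (Proposition \ref{Prop:Strata}). For any stratification, the Koszul property of $\mathrm{gr}_\V R$ can be tested on each maximal chain separately (Theorem \ref{Thm:Koszul}).

Gr\"obner bases for Schubert varieties and degenerations of LS-algebras go back to \cite{LLM,Ch}. More recent work treats toric varieties \cite{CCFL} and lecture hall polytopes \cite{CCFL2}. Once finite generation is known, lifting by a weight order is the usual argument for SAGBI and Khovanskii bases \cite{Stu,KM}. For a single normal simplicial monoid generated in degree one, the degree bound $r+1$ is due to O'Shea and Thomas \cite[Theorem 4.5]{OT}. The bound $2D-4$ reflects the generators of higher degree, which $\mathrm{gr}_\V R$ may need although $R$ does not. The passage from square-free initial ideals to local cohomology is the theorem of Conca and Varbaro \cite{CV}.

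Section \ref{Sec:SS} establishes the structure of $\mathrm{gr}_\V R$. Section \ref{Sec:GB} contains the results on Gr\"obner bases and the Koszul property, and Section \ref{Sec:CM} those on local cohomology. The examples showing that the statements are sharp are collected in Section \ref{Sec:Ex}.

\section{Seshadri stratifications}\label{Sec:SS}

The base field $\K$ is algebraically closed, of any characteristic. Varieties are irreducible, and $\hat Y$ is the affine cone over $Y\subseteq\PP(V)$.

\subsection{Definition}

Let $X_p$, $p\in A$, be finitely many closed subvarieties of $X$, including $X=X_{p_{\max}}$, and order $A$ by inclusion. Let $f_p\in R$ be homogeneous of positive degree.

\begin{definition}[\cite{CFL1}]
These data form a \emph{Seshadri stratification}, with \emph{extremal functions} $f_p$, if:
\begin{enumerate}
\item[(S1)] each $X_p$ is smooth in codimension one, and $X_q$ is a divisor in $X_p$ whenever $p$ covers $q$;
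\item[(S2)] $f_q$ vanishes on $X_p$ unless $q\leq p$;
\item[(S3)] the zero set of $f_p$ on $X_p$ is the union of the $X_q$ with $q$ covered by $p$.
\end{enumerate}
\end{definition}

\subsection{The quasi-valuation}

Adjoin to $A$ a least element $p_{-1}$ with $\hat X_{p_{-1}}=\{0\}$. If $p$ covers $q$, let $\nu_{p,q}$ be the vanishing order along $\hat X_q\subseteq\hat X_p$, and let $b_{p,q}=\nu_{p,q}(f_p)$ be the \emph{bond}. Let $N$ be the least common multiple of the bonds.

Fix a maximal chain $\fC:p_r>\dots>p_0$ in $A$. For $g\in\K(\hat X)^*$ put $g^{(r)}=g$ and
\begin{equation}\label{Eq:Rec}
c_k=\frac{\nu_{p_k,p_{k-1}}(g^{(k)})}{b_{p_k,p_{k-1}}},\qquad
g^{(k-1)}=\frac{(g^{(k)})^N}{f_{p_k}^{Nc_k}}\bigg|_{\hat X_{p_{k-1}}},\qquad
\V_\fC(g)=\sum_{k=0}^r\frac{c_k}{N^{r-k}}\,e_{p_k}.
\end{equation}
This is the composite of the discrete valuations along the flag, written in the basis formed by the values of the $f_{p_k}$. So $\V_\fC$ is a valuation with residue field $\K$, its value group is a lattice $L^\fC\subseteq\Q^\fC$, and $\V_\fC(f_p)=e_p$ for $p\in\fC$. We write $L^\fC_+=L^\fC\cap\Q^\fC_{\geq0}$. Setting $\deg a=\sum_pa_p\deg f_p$ for $a\in\Q^A$, one reads off from \eqref{Eq:Rec} that $\deg\V_\fC(g)=\deg g$ for homogeneous $g$. See \cite[Sections 6 and 7]{CFL1} for these facts.

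Choose a linearization of $A$, and order $\Q^A$ lexicographically, starting from the largest element of $A$. For $0\neq g\in R$ let $\V(g)=\min_\fC\V_\fC(g)$, and let $\Gamma$ be the image of $\V$. Let $R_{\geq a}$ and $R_{>a}$ consist of $0$ and of the functions of value $\geq a$, respectively $>a$. We put
\[
G=\mathrm{gr}_\V R=\bigoplus_{a\in\Gamma}G_a,\qquad G_a=R_{\geq a}/R_{>a}.
\]
The $G_a$ are the \emph{leaves}, and $\bar g\in G_{\V(g)}$ denotes the class of $g$. Homogeneous functions of different degrees have different values under each $\V_\fC$. Hence $G_a$ is represented by homogeneous functions of degree $\deg a$, and $G$ has the same Hilbert function as $R$.

The next lemma follows the arguments of \cite{CFL1}. We include the proof to make clear that it does not depend on the dimension of the leaves.

\begin{lemma}\label{Lem:Basic}
Let $0\neq g\in R$, and let $\fC$ be a maximal chain.
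\begin{enumerate}
\item All coordinates of $\V(g)$ are non-negative.
\item If $q\notin\fC$, then $\V_\fC(f_q)>e_q$. In particular $\V(f_q)=e_q$ for all $q\in A$.
\item Put $f_\fC=\prod_{p\in\fC}f_p$. Then $\V(gf_\fC^t)=\V_\fC(gf_\fC^t)$ for $t\gg0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $\fC$ with $\V_\fC(g)=\V(g)$. We show by descending induction that $g^{(k)}$ is integral over $\K[\hat X_{p_k}]$, which gives $c_k\geq0$. Assume this for some $k\geq1$. Comparing $\fC$ with the chains which agree with it down to $p_k$, we get $\nu_{p_k,q}(g^{(k)})\geq c_kb_{p_k,q}$ for all $q$ covered by $p_k$. By (S1) and (S3), the function $(g^{(k)})^N/f_{p_k}^{Nc_k}$ has no pole on the normalization of $\hat X_{p_k}$, so it is integral. Its equation of integral dependence restricts to one for $g^{(k-1)}$.

(2) Let $p_k$ be the smallest element of $\fC$ above $q$. Then $f_q$ is non-zero on $X_{p_k}$ and vanishes on $X_{p_{k-1}}$. So the first non-zero coordinate of $\V_\fC(f_q)$ is at $p_k>q$, and it is positive.

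(3) Let $\fC'\neq\fC$ be a maximal chain, and let $p_r>\dots>p_k$ be the longest common initial segment. Both $\V_{\fC'}(g)-\V_\fC(g)$ and $\V_{\fC'}(f_\fC)-\V_\fC(f_\fC)$ are supported on elements $\leq p_k$. The second vector has a positive coordinate at $p_k$: every factor of $f_\fC$ contributes a non-negative number, and $f_{p_{k-1}}$ a positive one. The claim follows.
\end{proof}

\subsection{The associated graded algebra}

Let $Z=\K[z_p\mid p\in A]$ be the polynomial ring, mapped to $G$ by $z_p\mapsto\bar f_p$.

\begin{proposition}\label{Prop:Finite}
For every Seshadri stratification, $G$ is reduced and is a finite $Z$-module. The kernel of $Z\to G$ is generated by the products $z_pz_q$ with $p,q$ incomparable.
\end{proposition}

\begin{proof}
The graded ring of $\K(\hat X)$ with respect to $\V_\fC$ is the group algebra $\K[L^\fC]$, because $L^\fC$ is free and the residue field is $\K$. Since $\V\leq\V_\fC$, there is a homomorphism of $\Q^A$-graded algebras $\iota_\fC:G\to\K[L^\fC]$, with $\iota_\fC(\bar g)\neq0$ if and only if $\V_\fC(g)=\V(g)$. By Lemma \ref{Lem:Basic}(1) we obtain an embedding
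\[
G\hookrightarrow\prod_\fC\K[L_+^\fC].
\]
The right hand side is reduced and finite over $Z$, and therefore so is $G$. By Lemma \ref{Lem:Basic}(2), a monomial in the $\bar f_p$ survives under $\iota_\fC$ if and only if all its indices lie in $\fC$. Different monomials have different $\Q^A$-degrees, which gives the last assertion.
\end{proof}

For $W\subseteq A$ let $\Gamma_W=\{a\in\Gamma\mid\supp a\subseteq W\}$ and $G_W=\bigoplus_{a\in\Gamma_W}G_a$. By Lemma \ref{Lem:Basic}(1), the subalgebra $G_W$ is a retract of $G$.

\subsection{Multiplicity free and normal stratifications}

\begin{definition}
A Seshadri stratification is \emph{multiplicity free} if $\dim G_a=1$ for all $a\in\Gamma$. As in \cite{CFL2}, it is \emph{normal} if $\Gamma_\fC$ is a saturated monoid for every maximal chain $\fC$.
\end{definition}

\begin{proposition}\label{Prop:MF}
\begin{enumerate}
\item If all $X_p$ are normal varieties, the stratification is multiplicity free.
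\item Suppose it is multiplicity free. Then $\V_\fC(g)=\V(g)$ if and only if $\supp\V(g)\subseteq\fC$. For $a,b\in\Gamma$, we have $G_aG_b\neq0$ if and only if $\supp(a+b)$ is a chain. The set $\Gamma_\fC$ is a finitely generated monoid, it generates the group $L^\fC$, and $G_\fC\cong\K[\Gamma_\fC]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $g$ be homogeneous with $\V(g)=\V_\fC(g)=a$. We claim that $\V_{\fC'}(g)=a$ for every maximal chain $\fC'\supseteq\supp a$. Passing to a power of $g$, assume that $a$ is integral.

As $X_p$ is normal, the normalization of $\K[\hat X_p]$ is $\tilde R_p=\bigoplus_{n\geq0}H^0(X_p,\mathcal O(n))$. So there are compatible restriction maps $\tilde R_p\to\tilde R_q$ for all $q\leq p$. Write $\supp a=\{s_1>\dots>s_l\}$ and $h_0=g$. The proof of Lemma \ref{Lem:Basic}(1), in which no powers need to be taken now, gives non-zero $h_i\in\tilde R_{s_i}$ with
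\[
h_{i-1}|_{X_{s_i}}=f_{s_i}^{a_{s_i}}h_i\qquad(1\leq i\leq l).
\]
Here $h_l$ has degree zero, so it is a constant. These identities do not involve $\fC$, and inserting them in \eqref{Eq:Rec} for $\fC'$ proves the claim. Thus $\iota_{\fC'}$ embeds $G_a$ in a one-dimensional space.

(2) Let $0\neq x\in G_a$. Since $G$ is reduced, a suitable power $x^n$ is a non-zero multiple of $\prod_p\bar f_p^{\,na_p}$. Hence $\iota_\fC(x)\neq0$ if and only if $\supp a\subseteq\fC$. This gives the first two assertions, and shows that $G_\fC\cong\iota_\fC(G)=\K[\Gamma_\fC]$. Finally, $\Gamma_\fC$ generates $L^\fC$ by Lemma \ref{Lem:Basic}(3).
\end{proof}

A multiplicity free stratification is therefore normal if and only if $\Gamma_\fC=L_+^\fC$ for all $\fC$.

\section{Gr\"obner bases and applications}\label{Sec:GB}

\subsection{Lifting Gr\"obner bases}

In this subsection the Seshadri stratification is arbitrary. A \emph{Khovanskii basis} is a finite family $g_1,\dots,g_m\in R$ of homogeneous elements of positive degree whose classes generate $G$. Such families exist by Proposition \ref{Prop:Finite}.

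Give the variable $y_i$ of $S=\K[y_1,\dots,y_m]$ the \emph{weight} $\V(g_i)$ and the degree $\deg g_i$. Let $I$ and $I_\V$ be the kernels of
\[
\psi:S\to R,\ y_i\mapsto g_i,\qquad\text{and}\qquad\varphi:S\to G,\ y_i\mapsto\bar g_i.
\]
Let $\succ$ be any monomial order on $S$. A monomial outside $\ini_\succ(I_\V)$ is called \emph{standard}. The ideal $I_\V$ is homogeneous for the weight, so the standard monomials of weight $a$ give a basis of $G_a$.

We define a second monomial order $\succ_\V$. Monomials are compared first by degree. In the same degree, the one of \emph{smaller} weight is larger. In the same weight we use $\succ$.

\emph{Subduction} of a homogeneous $0\neq f\in R$ is the following procedure. Take the unique combination $h_1$ of standard monomials of weight $\V(f)$ with $\varphi(h_1)=\bar f$, and repeat with $f-\psi(h_1)$ unless this is zero. The value increases at each step, and there are finitely many values in each degree. We thus end with a combination $\mathrm{sub}(f)=h_1+h_2+\cdots$ of standard monomials, of degree $\deg f$ and weight $\geq\V(f)$, such that $\psi(\mathrm{sub}(f))=f$. Put $\mathrm{sub}(0)=0$. For homogeneous $\rho\in I_\V$ let
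\[
\tilde\rho=\rho-\mathrm{sub}(\psi(\rho))\in I.
\]

\begin{theorem}\label{Thm:Lift}
Take any Seshadri stratification, any Khovanskii basis and any monomial order $\succ$. Let $\rho_1,\dots,\rho_s$ be the reduced Gr\"obner basis of $I_\V$ for $\succ$. Then $R=S/I$, and $\tilde\rho_1,\dots,\tilde\rho_s$ is the reduced Gr\"obner basis of $I$ for $\succ_\V$. Moreover $\ini_{\succ_\V}(\tilde\rho_i)=\ini_\succ(\rho_i)$ for all $i$.
\end{theorem}

\begin{proof}
Subduction shows that $\psi$ is onto. Each $\rho_i$ is homogeneous of some weight $a$, and $\varphi(\rho_i)=0$ means that $\psi(\rho_i)\in R_{>a}$. So all monomials of $\tilde\rho_i-\rho_i$ have the degree of $\rho_i$ and a larger weight. This proves the last assertion, and hence $\ini_\succ(I_\V)\subseteq\ini_{\succ_\V}(I)$. Equality holds because $G$ and $R$ have the same Hilbert function. All non-initial monomials of $\tilde\rho_i$ are standard, so the basis is reduced.
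\end{proof}

\begin{rem}
Suppose that the stratification is normal, multiplicity free and of finite type, and use the generators and the reverse lexicographic order $\succ$ of \cite{CFL2}. By \cite[Proposition 2.5]{CFL2} our standard monomials are the ones used there, so we obtain the same polynomials $\tilde\rho_i$. In that case $\succ$ and $\succ_\V$ select the same initial terms.
\end{rem}

In a standard monomial theory one wants to test standardness on pairs of generators. This can always be arranged.

\begin{theorem}\label{Thm:Quad}
Every Seshadri stratification has a Khovanskii basis containing the extremal functions, and a monomial order, such that all initial terms of the lifted Gr\"obner basis are products of two variables.
\end{theorem}

\begin{proof}
Let $M_0$ be the image of $Z$ in $G$. The finite $\Q^A$-graded $Z$-module $G/M_0$ has a graded prime filtration. So there are homogeneous $g_1,\dots,g_n\in R$ such that the modules $M_i=M_{i-1}+Z\bar g_i$ satisfy $M_n=G$ and $M_i/M_{i-1}\cong Z/\mathfrak p_i$, with $\mathfrak p_i$ a graded prime. Such a prime is generated by variables.

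Use the Khovanskii basis formed by the $f_p$ and the $g_i$, so that $S=Z[y_1,\dots,y_n]$. Compare monomials first by their number of factors $y_i$, and then lexicographically, with $y_n\succ\dots\succ y_1\succ z_p$ for all $p$. The following monomials lie in $\ini_\succ(I_\V)$:
\[
z_pz_q\ \ (p,q\text{ incomparable}),\qquad z_py_i\ \ (z_p\in\mathfrak p_i),\qquad y_iy_j\ \ (i\leq j).
\]
Indeed, $\bar f_p\bar f_q=0$, $\bar f_p\bar g_i\in M_{i-1}$ and $\bar g_i\bar g_j\in M_n$. The monomials divisible by none of them give bases of $M_0$ (Proposition \ref{Prop:Finite}) and of the $M_i/M_{i-1}$, hence a basis of $G$. So the list generates $\ini_\succ(I_\V)$, and Theorem \ref{Thm:Lift} applies.
\end{proof}

\subsection{The optimal degree bound}

In this subsection and the next, the stratification is normal and multiplicity free. For any Khovanskii basis and any order, Proposition \ref{Prop:MF}(2) gives the following description.
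\begin{enumerate}
\item[($*$)] A monomial whose weight is not supported on a chain lies in $I_\V$. For $a\in\Gamma$, the only standard monomial of weight $a$ is the smallest monomial of weight $a$.
\end{enumerate}

Let $\mathbb H$ be the union of the Hilbert bases of the monoids $\Gamma_\fC$. It consists of the non-zero elements of $\Gamma$ which are not a sum of two non-zero elements. Homogeneous functions $g_u$ with $\V(g_u)=u$, for $u\in\mathbb H$, form a minimal Khovanskii basis. Let $\epsilon_p\in\mathbb H$ be the generator of $\Gamma\cap\Q e_p$. We call $y_{\epsilon_p}$ a \emph{ray variable}.

Order the monomials first by degree. In the same degree, declare a monomial to be smaller if more of its factors are ray variables. Break the remaining ties lexicographically. Recall that $D=\max_\fC\sum_{p\in\fC}\deg f_p$.

\begin{theorem}\label{Thm:Bound}
For a normal multiplicity free Seshadri stratification, the lifted Gr\"obner basis for these generators and this order has degree at most $\max\{D,2D-4\}$.

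For every $D\geq2$ there is such a stratification, with linear extremal functions, for which no Khovanskii basis and no order gives a lifted Gr\"obner basis of smaller degree.
\end{theorem}

For linear extremal functions the bound reads $\max\{r+1,2r-2\}$. Put
\[
\Pi=\Gamma\cap\sum_{p\in A}[0,1)\,\epsilon_p .
\]
The elements of $\Pi$ have degree at most $D-1$. By saturation, each $a\in\Gamma$ is uniquely of the form $\sum_pn_p\epsilon_p+b$ with $n_p\in\mathbb N$ and $b\in\Pi$. We need a weighted form of the bound on Hilbert bases in \cite{EW,LTZ}.

\begin{lemma}\label{Lem:Gen}
Every $u\in\mathbb H$ other than $\epsilon_{p_{\max}}$ has degree at most $\max\{1,D-2\}$.
\end{lemma}

\begin{proof}
If $p$ is minimal, take $\fC\ni p$ and a linear form $\ell$ which is non-zero on $X_p$. Then $\V_\fC(\ell)\in L_+^\fC\cap\Q e_p$, so $\deg\epsilon_p=1$. If $p$ is neither minimal nor maximal, then $\deg\epsilon_p\leq\deg f_p\leq D-2$.

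The remaining elements $u$ lie in $\Pi$. Suppose that $\deg u\geq\max\{2,D-1\}$, and let $\supp u\subseteq\fC$. Consider the linearly independent families $v_0,\dots,v_r\in\Gamma_\fC$ with
\[
\sum_i\deg v_i\leq D,\qquad u\in\sum_i[0,1)\,v_i.
\]
The $\epsilon_p$, $p\in\fC$, form such a family. Choose one spanning a sublattice of least index in $L^\fC$.

The element $w=\sum v_i-u=\sum\mu_iv_i$ lies in $\Gamma_\fC$, and all $\mu_i$ are positive. Its degree is at most $1$, hence equal to $1$. Since $r\geq1$, this forces $\mu_i<1$ for all $i$.

Subdivide the cone of the $v_i$ at $w$. For some $j$, the element $u$ lies in the cone of the family obtained by replacing $v_j$ with $w$. The sum of the degrees has not increased, and the index has been multiplied by $\mu_j<1$. By minimality, some coefficient of $u$ in the new family is at least $1$. As $\Gamma_\fC$ is saturated and $u\in\mathbb H$, it follows that $u$ is a member of that family. But $u\neq v_i$ by construction, and $u\neq w$ for degree reasons.
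\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Bound}]
Write $a\in\Gamma$ as $\sum n_p\epsilon_p+b$ with $b\in\Pi$. In a monomial of weight $a$ the exponent of $y_{\epsilon_p}$ is at most $n_p$, and all these bounds can be attained at once. By ($*$), the standard monomial of weight $a$ is the product of $\prod y_{\epsilon_p}^{n_p}$ and the standard monomial of weight $b$. Two facts follow:
\begin{enumerate}
\item[(a)] a standard monomial without ray variables has its weight in $\Pi$;
\item[(b)] the product of a standard monomial and a ray variable is standard, provided its weight is supported on a chain.
\end{enumerate}

Let $\mathbf m$ be a minimal generator of $\ini_\succ(I_\V)$. It has at least two factors, since the variables are standard. If its weight is not supported on a chain, the same is true for a product of two of its factors, neither of which is $y_{\epsilon_{p_{\max}}}$. Then $\mathbf m$ is this product. If its weight is supported on a chain, then $\mathbf m$ contains no ray variable, by (b).

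Hence, if $\mathbf m$ has two factors, Lemma \ref{Lem:Gen} gives $\deg\mathbf m\leq\max\{2,2D-4\}$. If it has at least three, remove one of least degree. The rest is standard, so it has degree at most $D-1$ by (a). Therefore
\[
\deg\mathbf m\leq D-1+\Big\lfloor\frac{D-1}2\Big\rfloor\leq\max\{D,2D-4\}.
\]
Lifting preserves degrees, which proves the bound. Its optimality is shown in Examples \ref{Ex:First} and \ref{Ex:Second}.
\end{proof}

\subsection{Square-free initial ideals and unions of strata}

Let $\Delta$ be the order complex of $A$, whose faces are the chains. The next result adapts the correspondence between unimodular triangulations and square-free initial ideals \cite[Chapter 8]{Stu}; see \cite{BKR} for toric face rings.

\begin{theorem}\label{Thm:Sqfree}
A normal multiplicity free Seshadri stratification has a Khovanskii basis and an order such that $\ini_{\succ_\V}(I)$ is generated by square-free quadratic monomials. This ideal is the Stanley-Reisner ideal of a subdivision of $\Delta$.
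\end{theorem}

\begin{proof}
Start with the fan whose maximal cones are the $\mathbb R^\fC_{\geq0}$, with the lattices $L^\fC$. These lattices agree on common faces, since $L_+^\fC=\Gamma\cap\Q^\fC$. We desingularize as usual \cite[Section 11.1]{CLS}. If a cone is not unimodular, perform the stellar subdivision at a primitive lattice point of its half-open parallelepiped. Every maximal cone affected is replaced by cones of smaller index, so the process stops. A barycentric subdivision, which is again a sequence of stellar ones, now gives a unimodular fan $\Sigma$ whose minimal non-faces have two elements.

Along the way we construct a function $h$, linear on each cone. Begin with $h=0$, and at each step lower the value on the new ray by a sufficiently small amount. In the end, $h$ is convex on each $\mathbb R_{\geq0}^\fC$, and its domains of linearity there are the maximal cones of $\Sigma$.

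Let $u_1,\dots,u_m\in\Gamma$ be the primitive generators of the rays of $\Sigma$, and choose homogeneous $g_i$ with $\V(g_i)=u_i$. By unimodularity, each $a\in\Gamma$ is the weight of exactly one monomial whose variables span a cone of $\Sigma$. So the $g_i$ form a Khovanskii basis. By convexity, this monomial is the unique minimizer of $\sum\alpha_ih(u_i)$ among the monomials $y^\alpha$ of weight $a$.

Order the monomials by degree, then by $\sum\alpha_ih(u_i)$, then lexicographically. By ($*$), $\ini_\succ(I_\V)$ is the Stanley-Reisner ideal of $\Sigma$. Now apply Theorem \ref{Thm:Lift}.
\end{proof}

A stratification is \emph{balanced} if $\Gamma$ does not depend on the linearization. In \cite{CFL1,CFL2} this is an additional hypothesis. For a downward closed subset $U\subseteq A$, put $X_U=\bigcup_{p\in U}X_p$.

\begin{proposition}\label{Prop:Strata}
Assume that all $X_p$ are normal and that the stratification is normal for one linearization. Then it is balanced. Moreover, the generators in Theorems \ref{Thm:Bound} and \ref{Thm:Sqfree} can be chosen with the following property. For every $U$, the lifted Gr\"obner basis, together with the variables of weight outside $\Gamma_U$, is a Gr\"obner basis of the ideal of $X_U$ in $S$.
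\end{proposition}

\begin{proof}
For any other linearization, the image $\Gamma'$ lies in $\bigcup_\fC L_+^\fC=\Gamma$. By Proposition \ref{Prop:MF}(1), both sets have $\dim R_n$ elements of degree $n$. So $\Gamma'=\Gamma$.

Let $J_U\subseteq R_{>0}$ be the ideal of $X_U$, and let $g\neq0$ be homogeneous of positive degree. By \eqref{Eq:Rec}, $g$ does not vanish on the stratum indexed by $\max\supp\V(g)$. Hence
\[
\V(J_U\setminus\{0\})\subseteq\Gamma\setminus\Gamma_U.
\]
Take a linearization in which the elements of $U$ are the smallest. If $g\notin J_U$, then some $\V_\fC(g)$ is supported on $U$, and by Lemma \ref{Lem:Basic}(1) so is $\V(g)$. The inclusion is thus an equality for this linearization. Counting dimensions, it is an equality for all of them.

For each weight $u$ we may therefore choose the generator $g_u$ to vanish on all $X_p$ with $p\not\geq\max\supp u$. Then $g_u\in J_U$ whenever $u\notin\Gamma_U$. By the dimension count, the standard monomials of weight outside $\Gamma_U$ form a basis of $J_U$, and the others form a basis of $R/J_U$. This is the assertion.
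\end{proof}

\subsection{Koszul property}

The stratification is again arbitrary. A connected graded algebra $T$ is \emph{Koszul} if $\Tor_i^T(\K,\K)$ lives in degree $i$ for all $i$. The following criterion has the form conjectured by R\"omer for toric face rings, see \cite{Ng}.

\begin{theorem}\label{Thm:Koszul}
The algebra $\mathrm{gr}_\V R$ is Koszul if and only if $G_\fC$ is Koszul for every maximal chain $\fC$. In this case $R$ is Koszul.
\end{theorem}

\begin{proof}
Write $P^T_M=\sum_{i,j}\dim\Tor^T_i(\K,M)_j\,s^it^j$. If $T'$ is a graded retract of $T$ and $M$ is a finite graded $T'$-module, then
\begin{equation}\label{Eq:Retract}
P^T_M=P^T_{T'}\,P^{T'}_M.
\end{equation}
This formula goes back to Herzog \cite{He}; here is the graded argument. Resolving $T'$, we see that $\K\otimes^{\mathbf L}_TT'$ is a direct sum of shifted copies of $\K$ in the derived category of graded $T$-modules. By restriction along $T'\subseteq T$, the same holds over $T'$. Tensoring with $M$ over $T'$ gives \eqref{Eq:Retract}. In particular, retracts of Koszul algebras are Koszul, which proves one implication.

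Conversely, assume that all $G_\fC$ are Koszul. We show by induction on $W\subseteq A$ that $T=G_W$ is Koszul. If $W$ is a chain, then $T$ is a retract of some $G_\fC$. Otherwise choose incomparable $p,q\in W$, and put
\[
T_1=G_{W\setminus\{p\}},\qquad T_2=G_{W\setminus\{q\}},\qquad T_0=G_{W\setminus\{p,q\}}.
\]
No element of $\Gamma$ has both $p$ and $q$ in its support. So $\mathfrak a=\ker(T\to T_1)$ is a $T_2$-module, isomorphic to $\ker(T_2\to T_0)$. With $P=P^T_\K$ and $P_i=P^{T_i}_\K$, formula \eqref{Eq:Retract} gives
\[
\frac P{P_1}=1+sP^T_{\mathfrak a}=1+\frac P{P_2}\Big(\frac{P_2}{P_0}-1\Big),
\qquad\text{that is,}\qquad
\frac1P=\frac1{P_1}+\frac1{P_2}-\frac1{P_0}.
\]
By induction the $P_i$ are power series in the product $st$. Hence so is $P$.

Finally, in each degree $\V$ induces a finite filtration on the bar complex of $R$, whose graded complex is the bar complex of $G$. Therefore $\dim\Tor^R_i(\K,\K)_j\leq\dim\Tor^G_i(\K,\K)_j$.
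\end{proof}

In the multiplicity free case, $R$ is thus Koszul as soon as all the toric rings $\K[\Gamma_\fC]$ are. The case of LS-monoids is \cite[Theorem 3.3]{CFL2}.

\section{Cohen-Macaulay and Gorenstein properties}\label{Sec:CM}

In this section the stratification is normal and multiplicity free. Let $\fm$ be the irrelevant ideal. For a chain $\sigma\in\Delta$, possibly empty, put
\[
\beta^i(\sigma)=\dim\tilde H^{i-|\sigma|-1}(\lk_\Delta\sigma;\K).
\]

\begin{theorem}\label{Thm:LC}
For all $i$,
\[
\sum_j\dim H^i_\fm(R)_{-j}\,t^j=\sum_{0\neq a\in\Gamma}\beta^i(\supp a)\,t^{\deg a}.
\]
\end{theorem}

\begin{proof}
Take $S$ and $\Sigma$ as in Theorem \ref{Thm:Sqfree}, and view $\Sigma$ as a simplicial complex. If a homogeneous ideal $I$ in a positively graded polynomial ring has a square-free initial ideal $J$, then $H^i_\fm(S/I)$ and $H^i_\fm(S/J)$ have the same Hilbert function \cite[Theorem 1.3 and the remark after its proof]{CV}. So we may replace $R$ by the Stanley-Reisner ring of $\Sigma$.

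By Hochster's formula \cite[Theorem 5.3.8]{BH}, its $i$-th local cohomology lives in the multidegrees $-\alpha$ with $y^\alpha$ standard. There it is $\tilde H^{i-|F|-1}(\lk_\Sigma F;\K)$, where $F=\supp\alpha$. Let $a\in\Gamma$ be the weight of $y^\alpha$.

If $a=0$, this group vanishes, because $|\Sigma|=|\Delta|$ is a cone with apex $p_{\max}$. Otherwise the ray through $a$ defines a point $x\in|\Delta|$, lying in the relative interior of both $F\in\Sigma$ and $\supp a\in\Delta$. Computing $H^{i-1}(|\Delta|,|\Delta|\setminus\{x\};\K)$ from the two triangulations shows that the group has dimension $\beta^i(\supp a)$.
\end{proof}

\begin{corollary}\label{Cor:CM}
\begin{enumerate}
\item $R$ is Cohen-Macaulay if and only if $\Delta$ is Cohen-Macaulay over $\K$.
\item $R$ is normal if and only if all links of positive dimension in $\Delta$ are connected.
\item $R$ is Gorenstein if and only if $\Delta$ is Cohen-Macaulay over $\K$ and, for some integer $c$,
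\[
\sum_{a\in\Gamma}\beta^{r+1}(\supp a)\,t^{\deg a}=t^c\sum_{a\in\Gamma}t^{\deg a}.
\]
\item The ideal of $X$ in $\PP(V)$ has regularity at most $r+1$. For $d\geq(r+1)/2$, the $d$-th Veronese subring of $R$ has a quadratic Gr\"obner basis in suitable coordinates, and is Koszul. Both bounds are optimal for every $r$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Every chain is the support of an element of $\Gamma$. So this is Reisner's criterion \cite[Corollary 5.3.9]{BH}.

(2) The domain $R$ is regular in codimension one by (S1). It satisfies $(S_2)$ if and only if, for all $i\leq r$, the graded dual of $H^i_\fm(R)$ is zero or has Krull dimension at most $i-2$; see \cite[Section 2]{CV}. By Theorem \ref{Thm:LC}, this dimension is the largest $|\sigma|$ with $\beta^i(\sigma)\neq0$. As $\Delta$ is pure of dimension $r$, the condition says that $\tilde H^0(\lk_\Delta\sigma;\K)=0$ for $|\sigma|\leq r-1$.

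(3) We use Stanley's argument \cite{St}. Suppose that $R$ is Cohen-Macaulay. The left hand side is the Hilbert series of the canonical module $\omega_R$, so the identity is necessary. If it holds, a non-zero element of degree $c$ defines a map $R(-c)\to\omega_R$. This map is injective because $\omega_R$ is torsion free, and it is then bijective.

(4) We have $H^i_\fm(R)_j=0$ for $j\geq0$, so $R$ has regularity at most $r$. By \cite[Theorem 2]{ERT}, the $d$-th Veronese subring has a quadratic initial ideal as soon as $2d$ is at least the regularity of the ideal. Optimality follows from Example \ref{Ex:First}.
\end{proof}

\section{Examples}\label{Sec:Ex}

\subsection{Optimality of the bounds}\label{Sec:Opt}

We use toric examples; compare \cite{CCFL}. Suppose that $R$ is a normal affine monoid ring, that the strata are orbit closures, and that the $f_p$ are monomials. The strata are normal, so the stratification is multiplicity free. On a Laurent monomial $g$, the valuation $\V_\fC$ expands the exponent in the exponents of the $f_p$, $p\in\fC$. This identifies $L^\fC$ with the lattice of exponents. If $\V_\fC(g)\in L_+^\fC$, then a power of $g$ is a monomial in these $f_p$. Hence $g\in R$ and $\V(g)=\V_\fC(g)$, and the stratification is normal.

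Suppose that $I_\V$ is generated in degrees $\leq e$ for some Khovanskii basis. Setting variables to zero, and eliminating superfluous ones, we get a minimal presentation of $\K[\Gamma_\fC]$ with relations of degree $\leq e$. To complete the proof of Theorem \ref{Thm:Bound}, it is thus enough to exhibit minimal relations of $\K[\Gamma_\fC]$ of degree $D$ for $D\geq2$, and of degree $2D-4$ for $D\geq4$.

\begin{example}\label{Ex:First}
Let $X\subseteq\PP^{r+1}$ be the toric hypersurface $w^{r+1}=x_0\cdots x_r$. It is smooth in codimension one, so $R$ is normal. Take the stratum $X$ with the function $x_r$, and for $0\leq k<r$ the stratum $\{w=x_{k+1}=\dots=x_r=0\}$ with the function $x_k$. There is a single maximal chain, and $G\cong R$ has a minimal relation of degree $r+1=D$.

If $2d<r+1$, the $d$-th Veronese embeddings of $X$ and of $\PP^{r+1}$ lie on the same quadrics. So Corollary \ref{Cor:CM}(4) is sharp as well. For $r\geq2$, all the elements $\V(wx_1^k)$ are indecomposable in the sense of \cite{CFL2}, and the stratification is not of finite type.
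\end{example}

\begin{example}\label{Ex:Second}
Let $r\geq3$ and $n=r-1$, and let $X\subseteq\PP^{r+1}$ be the toric hypersurface $x_0v^n=x_1\cdots x_r$. Again $R$ is normal. Take the following strata:
\begin{itemize}
\item $X$, with the function $x_r$;
\item $\{v=x_r=0\}$ with the function $x_0$, and $\{x_0=x_r=0\}$ with the function $v$;
\item $\{x_0=v=x_{k+1}=\dots=x_r=0\}$ with the function $x_k$, for $1\leq k<r$.
\end{itemize}
Then $D=r+1$. Let $\fC$ be the chain with the functions $x_0,\dots,x_r$. Write $e_i=\V(x_i)$ and $e=e_1+\dots+e_r$. Then $L^\fC=\mathbb Z^\fC+\mathbb Z\,(e-e_0)/n$. The non-zero points of this lattice in $[0,1)^\fC$ are
\[
u_k=\frac kn\,e_0+\Big(1-\frac kn\Big)e\qquad(1\leq k<n),
\]
and $\deg u_k=r-k$. No $u_k$ is coordinatewise below another, so together with the $e_i$ they form the Hilbert basis.

Putting $u_n=e_0$, we have the relation $2u_1=u_2+e_1+\dots+e_r$, of degree $2r-2=2D-4$. One of its terms is a product of only two variables, so it is a minimal relation of the minimal presentation.
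\end{example}

Without normality there is no bound in terms of $D$. Indeed, let $n\geq2$ be invertible in $\K$. The Fermat curve of degree $n$ meets a suitable line in a single point. This gives a multiplicity free stratification with $D=2$, while $R$ has a minimal relation of degree $n$.

\subsection{The reverse lexicographic order does not suffice}

Let $X=\PP^1\times\PP^1$, embedded by $\mathcal O(2,2)$, so that $R_n$ has the basis $x^iy^jt^n$ with $0\leq i,j\leq2n$. Take the strata
\[
X_p=X,\quad E=\{x=0\},\quad E'=\{y=0\},\quad(0,0),\quad(0,\infty),\quad(\infty,0),
\]
with the functions $f=x^2y^2t$, $yt$, $xt$, $t$, $y^2t$, $x^2t$ respectively.

By Section \ref{Sec:Opt}, this stratification is normal and multiplicity free, and $\Gamma$ is the set of lattice points $(i,j,n)$ in the cone over the square $[0,2]^2$. The four maximal chains correspond to the four triangles obtained by joining the vertex $(2,2)$ to $(0,1)$, $(0,0)$ and $(1,0)$. The $p$-coordinate of $(i,j,n)$ is $\min\{i,j\}/2$.

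\begin{proposition}\label{Prop:Revlex}
For this stratification, $\ini_\succ(I)\neq\ini_\succ(I_\V)$ for every Khovanskii basis and every degree reverse lexicographic order $\succ$, however the variables are ordered.
\end{proposition}

\begin{proof}
Suppose that equality holds. Number the variables so that the order looks first at the exponent of $y_1$, then at that of $y_2$, and so on. For a homogeneous ideal $J$, we have $\ini_\succ(J+(y_1,\dots,y_l))=\ini_\succ(J)+(y_1,\dots,y_l)$. Hence
\begin{equation}\label{Eq:Same}
R/(g_1,\dots,g_l)\ \text{ and }\ G/(\bar g_1,\dots,\bar g_l)\ \text{ have the same Hilbert function}
\end{equation}
for all $l$.

If a homogeneous $g$ vanishes to orders $\alpha,\beta$ along $E,E'$, then $\V(g)_p=\min\{\alpha,\beta\}/2$. So $f^k$ divides $g$ if and only if $\bar f^k$ divides $\bar g$. In particular, if $\bar g$ is a scalar multiple of $\bar f^k$, then $g$ is a scalar multiple of $f^k$.

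By \eqref{Eq:Same}, $\bar g_1$ is a non-zero divisor. Since $p$ is the only element common to all maximal chains, $\bar g_1$ is a power of $\bar f$, up to a scalar. Let $l$ be the first index such that $(\bar g_1,\dots,\bar g_l)$ is not generated by a power of $\bar f$. By the previous paragraph there is $k\geq1$ with
\[
(g_1,\dots,g_{l-1})=(f^k),\qquad(\bar g_1,\dots,\bar g_{l-1})=(\bar f^k).
\]
Put $g=g_l$ and $u=\V(g)$. Then $u_p<k$ and $u\notin\Q e_p$. By \eqref{Eq:Same}, the rings $R/(f^k:g)$ and $G/(\bar f^k:\bar g)$ have the same Hilbert function.

With $\alpha,\beta$ as above, let
\[
m=2k-\min\{\alpha,\beta\}=2(k-u_p)\geq1,\qquad m'=\max\{0,\,2k-\max\{\alpha,\beta\}\}.
\]
The ideal $(f^k:g)$ is spanned by the monomials with $i\geq2k-\alpha$ and $j\geq2k-\beta$. For large $n$, the first ring therefore has dimension $(m+m')(2n+1)-mm'$ in degree $n$.

A basis of the second ring is given by the lattice points with $\min\{i,j\}<m$ lying over a triangle whose cone contains $u$. There are at most two such triangles, and each contributes $mn+O(1)$ points in degree $n$. It follows that $m'=0$, and that $u$ lies over one of the three inner edges.

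If this is the diagonal, then $\supp u$ lies in a chain through $E$ and in a chain through $E'$. Proposition \ref{Prop:MF}(2) gives $\alpha=\beta$, so $m'=m$, a contradiction.

By symmetry, we may assume that $u$ lies over the edge from $(2,2)$ to $(0,1)$. On its cone the $p$-coordinate is the integer $j-n$, so $m\geq2$. The two triangles make up the region $i\leq j$, and the second Hilbert polynomial is
\[
\sum_{i=0}^{m-1}(2n+1-i)=m(2n+1)-\binom m2.
\]
This differs from $m(2n+1)$, a contradiction.
\end{proof}

\subsection{A stratification which is not multiplicity free}

\begin{example}\label{Ex:Pinch}
Identify the sections of $\mathcal O(2n,2n)$ on $\PP^1\times\PP^1$ with the span of the $x^iy^jt^n$, $|i|,|j|\leq n$. Let $X\subseteq\PP^6$ be the image of the morphism given by
\[
t,\quad x^{\pm1}t,\quad y^{\pm1}t,\quad w=(xy+x^{-1}y^{-1})t,\quad w'=(xy^{-1}+x^{-1}y)t.
\]
This morphism is a closed embedding over the charts of the first five coordinates. For instance, the chart of $xt$ has preimage $\mathrm{Spec}\,\K[x^{-1},y^{\pm1}]$, and this ring is generated by $x^{-1}$, $x^{-1}y^{\pm1}$ and $y^{\pm1}+x^{-2}y^{\mp1}$.

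The only points of $X$ outside these charts are the coordinate points $s,s'$ of $w,w'$. Each is the image of two opposite torus fixed points. The zero set of $t$ consists of four smooth conics through $s$ and $s'$. Each of $x^{\pm1}t$, $y^{\pm1}t$ vanishes on three of them, and has the simple zeros $s,s'$ on the fourth.

So $X$, the four conics and the two points form a Seshadri stratification, with the seven coordinates as extremal functions. All bonds are $1$. Hence $L^\fC=\mathbb Z^\fC$ and $\Gamma_\fC=\mathbb N^\fC$, for every linearization. In the terminology of \cite{CFL2}, the stratification is balanced and of LS-type, and in particular normal and of finite type.

The set $\Gamma$ has $7+(4+2+8)=21$ elements of degree $2$. On the other hand, $R_2$ has a basis consisting of $w^2$, $w'^2$, the $13$ monomials with $|i|+|j|\leq2$, and the $8$ monomials with $\{|i|,|j|\}=\{1,2\}$. Thus $\dim R_2=23$, and the stratification is not multiplicity free. In particular the classes of the extremal functions do not generate $G$, although their values are all the indecomposable elements of $\Gamma$.

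It also follows that $X$ lies on exactly $28-23=5$ independent quadrics. In an element of $R_3$, the coefficients at opposite corners of the square $[-3,3]^2$ agree, so $\dim R_3\leq47$. Hence $X$ lies on at least $84-47=37$ independent cubics, of which the quadrics generate at most $35$. So $R$ is not Koszul, and \cite[Theorem 3.3]{CFL2} needs an extra hypothesis, such as the normality of the strata.

Theorems \ref{Thm:Lift} and \ref{Thm:Quad} apply to this example. It shows, however, that Theorem \ref{Thm:Bound} and Corollary \ref{Cor:CM} need multiplicity freeness. The complex $\Delta$ is a join of three finite sets, hence Cohen-Macaulay, whereas $X$ is not normal.

As for the degree bound, by \eqref{Eq:Rec} the classes $\xi,\eta$ of $xyt^2$ and $x^{-1}y^{-1}t^2$ both have weight $e_{p_{\max}}+e_s$. They satisfy $\xi+\eta=\bar t\bar w$ and $\xi\eta=0$. As $G$ is reduced, $\xi$ is not a multiple of $\bar t\bar w$, so it is a minimal generator. Thus $\xi^2=\bar t\bar w\,\xi$ is a minimal relation of degree $4$, while $\max\{D,2D-4\}=3$.
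\end{example}

\end{document}
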